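\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\inte}{int}

\title[Analytic Lakes of Wada Attractors]{Prime Ends Dynamics of Analytic Lakes of Wada Attractors near the Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct real-analytic diffeomorphisms of the $2$-sphere with Lakes of Wada rotational attractors, controlling the boundary dynamics in all lakes at once. First, for every $n\geq3$ we give real-analytic families, converging to the identity in the $C^\infty$ topology, whose attractors have $n$ invariant lakes, vary continuously, and realise all vectors of small nonzero prime ends rotation numbers. These attractors persist under $C^2$ perturbations. This strengthens a theorem of Boro\'nski, \v Cin\v c and Liu, which concerns homeomorphisms and one rotation number. Second, every vector in $(\R/\Z)^n$ is realised by an analytic diffeomorphism. Third, in any continuous family of Wada continua with three invariant lakes, the rotation number locks at each non-integer rational that it crosses.
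\end{abstract}

\maketitle

\section{Introduction}

A continuum that is invariant under a homeomorphism of the sphere has a prime ends rotation number in each invariant complementary domain. We study which values these numbers take, and how they change with parameters, when the continuum is a Lakes of Wada attractor and the map is analytic. The terminology is recalled in Section~\ref{prelim}.

Rotational attractors appear in the Poincar\'e--Bendixson theorem for translation lines of Koropecki and Passeggi \cite{KP}. Le Roux asked whether their boundaries can be Lakes of Wada continua. Our starting point is the following answer.

\begin{quote}
\textbf{Theorem A (Boro\'nski, \v Cin\v c and Liu \cite[Theorem 1.1]{BCL}).}
\textit{For every $n\geq3$ there is a one-parameter family of homeomorphisms of $\Sp$, converging uniformly to the identity, with continuously varying Lakes of Wada attractors that have $n$ lakes. The rotation number of one lake is nonzero and tends to $0$, and so does the topological entropy. That lake contains a translation line accumulating on the whole attractor.}
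\end{quote}

Theorem A is proved by embedding inverse limits of graph maps, a method that gives no differentiability. \v Cin\v c and Oprocha \cite{CO1,CO2} later used this method to obtain families of pseudo-arc and pseudo-circle attractors with varying rotation numbers. We use instead perturbations of a flow. The difficulty is that a smooth family undergoes saddle-node bifurcations and homoclinic tangencies, and the attractor must remain a continuously varying Wada continuum through all of them.

\subsection{Statements of the Results}
A \emph{Lakes of Wada continuum} is a continuum in $\Sp$ with at least three complementary components, called \emph{lakes}, which is the boundary of each of them. Smooth examples go back to Plykin \cite{Pl}, but his attractors are structurally stable, so their rotation numbers cannot vary. Wada continua also arise as basin boundaries \cite{HO,NY}, for dissipative planar maps \cite{Se}, for continuous flows \cite{Yo}, and for entire functions \cite{MRW}. In the area-preserving case some iterate is the identity on any invariant Wada continuum \cite{KLT}. We know of no earlier result that prescribes the rotation numbers of all lakes, or that gives Theorem A with diffeomorphisms $C^\infty$-close to the identity.

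In our main result, rotation numbers are represented in $(-\frac12,\frac12]$.

\begin{theorem}\label{main}
Let $n\geq3$ and $\sigma\in\{-1,1\}^n$. There are constants $c,c',C>0$ and a real-analytic family $\{\Phi_\alpha\}_{\alpha\in(0,c)^n}$ of orientation-preserving diffeomorphisms of $\Sp$, with attractors $K_\alpha$, such that:
\begin{enumerate}[(i)]
\item $K_\alpha$ is a Lakes of Wada continuum with exactly $n$ lakes, all invariant, and it depends continuously on $\alpha$ in the Hausdorff metric.
\item The prime ends rotation numbers $\rho_1(\alpha),\dots,\rho_n(\alpha)$ of the lakes are nonzero, continuous, and satisfy
\[
\Big|\frac1{\rho_i(\alpha)}-\frac{\sigma_i}{\alpha_i}\Big|\leq C .
\]
Every vector $(\rho_1,\dots,\rho_n)$ with $0<\sigma_i\rho_i<c'$ for all $i$ is attained.
\item $\Phi_\alpha\to\id$ in the $C^\infty$ topology as $\alpha\to0$.
\item $h_{\rm top}(\Phi_\alpha|_{K_\alpha})$ is positive and tends to $0$ as $\alpha\to0$.
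\item Each lake contains a translation line $\Gamma$ with $\omega(\Gamma)=K_\alpha$, and $\widetilde\omega(\Gamma)$ is a rotational attractor disjoint from $\Gamma$.
\item The family lies in a $C^2$-open set $\mathcal W$ of diffeomorphisms such that every $g\in\mathcal W$ has a Lakes of Wada attractor of zero area and positive entropy with exactly $n$ lakes, all invariant. The attractor and its rotation numbers depend continuously on $g$.
\end{enumerate}
\end{theorem}

Taking iterates, we obtain the whole range of rotation numbers.

\begin{corollary}\label{all}
For $n\geq3$, every vector in $(\R/\Z)^n$ is the vector of prime ends rotation numbers of a Lakes of Wada attractor, with $n$ invariant lakes, of a real-analytic diffeomorphism of $\Sp$. Given a $C^\infty$-neighbourhood of the identity, all sufficiently small vectors with nonzero entries are realised in that neighbourhood.
\end{corollary}

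One might hope to have $\rho_i(\alpha)=\sigma_i\alpha_i$ exactly in (ii). This is impossible, even for homeomorphisms. We say that lakes $U_t$ are \emph{chosen continuously} if for each $t$ some point lies in $U_s$ for all $s$ near $t$.

\begin{theorem}\label{locking}
Let $\{f_t\}_{t\in[0,1]}$ be a continuous family of orientation-preserving homeomorphisms of $\Sp$ with continuously varying invariant Lakes of Wada continua $K_t$, each having at least three invariant lakes. Let $U_t$ be invariant lakes chosen continuously, and let $\widetilde\rho(t)\in\R$ be a continuous lift of their rotation numbers. Then every non-integer rational strictly between $\widetilde\rho(0)$ and $\widetilde\rho(1)$ is the value of $\widetilde\rho$ on a non-degenerate interval.
\end{theorem}

Theorem~\ref{locking} applies to the family of Theorem A. So the strict monotonicity of the rotation number asserted in item (ii) of \cite[Theorem 1.1]{BCL} (arXiv version) cannot hold for that family. For our own families we claim no monotonicity, either of the rotation numbers or of the entropy. We also leave open the following.

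\begin{question}
Can vectors with zero entries be realised by analytic diffeomorphisms $C^\infty$-close to the identity? Can the convergence in Theorem~\ref{main}(iii) hold in the analytic topology?
\end{question}

Section~\ref{prelim} collects notation and two facts on prime ends. Section~\ref{aux} proves a lemma on backward orbits that needs no hyperbolicity, and so carries us through the bifurcations. Section~\ref{family} proves Theorem~\ref{main} and Corollary~\ref{all}, and Section~\ref{lock} proves Theorem~\ref{locking}.

\section{Preliminaries}\label{prelim}

\subsection{Attractors and Approximation}
An \emph{attractor} of $f$ is a set $K=\bigcap_{m\geq0}f^m(P)$, where $P$ is compact and $f(P)\subset\inte P$. For fixed $P$, it depends upper semicontinuously on $f$. We use the following standard facts \cite{KH}: compact arcs of the invariant manifolds of a saddle vary continuously in the $C^1$ topology; the $\lambda$-lemma; a transverse homoclinic point gives a horseshoe; and $h_{\rm top}(f)\leq2\log\max(1,\sup\|Df\|)$ on a surface.

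We also use Whitney's approximation theorem \cite[Lemma 6]{Wh}. Let $F$ be a smooth map on an open subset of $\R^N$, exhausted by compact sets $C_k\subset\inte C_{k+1}$ with $C_0=\emptyset$, and let $\eta_k>0$. Then there is a real-analytic map whose derivatives of order at most $k$ are $\eta_k$-close to those of $F$ outside $C_k$, for all $k\geq0$.

\subsection{Prime Ends and Translation Lines}
Let $f$ be an orientation-preserving homeomorphism of $\Sp$, and $U$ an invariant complementary component of a non-degenerate continuum. A Riemann map identifies the prime ends compactification of $U$ with the closed disk $\overline{\mathbb D}$, and $f|_U$ extends to it. The rotation number on the counterclockwise boundary circle is the \emph{prime ends rotation number} $\rho(f,U)$. An arc in $U$ landing at a point of $\partial U$ determines an \emph{accessible} prime end, which in turn determines the landing point. The landing points are dense in $\partial U$. See \cite{Po}.

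A \emph{translation line} $\Gamma$ is an invariant, continuous injective image of $\R$ without fixed points. Its forward limit set is $\omega(\Gamma)$. If $\Gamma\cap\omega(\Gamma)=\emptyset$, then $\widetilde\omega(\Gamma)$ is the complement of the component of $\Sp\setminus\omega(\Gamma)$ containing $\Gamma$. A non-separating continuum is a \emph{rotational attractor} if it is an attractor and its complement has nonzero rotation number \cite{KP}.

The continuity of the rotation number in the next lemma is due to Barge \cite{Ba}. We need the stronger uniform convergence.

\begin{lemma}\label{cont}
Let $f_k\to f$ uniformly, and let $f_k$-invariant continua $K_k$ converge in the Hausdorff metric to a non-degenerate continuum $K$. Let $U_k,U$ be invariant complementary components containing a common point $p$. Let $\psi_k,\psi$ be their Riemann maps, sending $0$ to $p$ with the same direction of the derivative. Then the extensions of $g_k=\psi_k^{-1}f_k\psi_k$ converge uniformly on $\overline{\mathbb D}$ to that of $g=\psi^{-1}f\psi$.
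\end{lemma}

\begin{proof}
By the kernel theorem \cite[Theorem 1.8]{Po}, $g_k\to g$ locally uniformly in $\mathbb D$. It remains to prove equicontinuity at the boundary. We use the length--area estimate \cite[Proposition 2.2]{Po}: for a univalent map, any point $w$ and small $r$, some circle about $w$ of radius in $(r,\sqrt r)$ meets the domain in a set whose image has spherical length $O(|\log r|^{-1/2})$. Below, ``small'' is uniform in $k$ as $r\to0$.

Apply the estimate to $\psi_k$ at $\zeta\in\partial\mathbb D$. We get a crosscut $c$ cutting off the $r$-neighbourhood of $\zeta$, for which $f_k\psi_k(c)$ has small diameter. Apply it next to $\psi_k^{-1}$ at an endpoint of $f_k\psi_k(c)$. We get a circular crosscut of $U_k$ that separates $f_k\psi_k(c)$ from $p$ and has short preimage. So $g_k(c)$ has small diameter. As $g_k(0)$ stays in a compact subset of $\mathbb D$, the image of the $r$-neighbourhood of $\zeta$ lies on the small side of $g_k(c)$.
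\end{proof}

\begin{lemma}\label{line}
Suppose that $U=\bigcup_{m\geq0}f^m(\Delta)$ for a Jordan domain $\Delta$ with $\overline\Delta\subset f(\Delta)$, and that $\rho(f,U)\neq0$. Then $U$ contains a translation line $\Gamma$ with $\omega(\Gamma)=\partial U$, and $\widetilde\omega(\Gamma)=\Sp\setminus U$ is a rotational attractor.
\end{lemma}

\begin{proof}
Join a point $z\in\partial\Delta$ to $f(z)$ by an arc through $f(\Delta)\setminus\overline\Delta$. Its iterates form a translation line $\Gamma$. The forward limit set of $\Gamma$ in $\overline{\mathbb D}$ is a closed connected invariant subset of the circle. There is no fixed prime end, so it is the whole circle. Hence $\Gamma$ crosses, arbitrarily late, every crosscut joining two distinct prime ends. Small such crosscuts accumulate at each accessible point, so $\omega(\Gamma)=\partial U$. Finally, $\Sp\setminus U=\bigcap_mf^m(\Sp\setminus\Delta)$.
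\end{proof}

\section{Auxiliary Lemma on Backward Orbits}\label{aux}

The next lemma says that, under strong dissipation, a backward orbit is either approached by given horizontal curves or uniformly contracting. Most contracted directions are used as in Benedicks and Carleson \cite{BC}, and the statement is related to the stable manifold theorem of Crovisier and Pujals \cite{CP}. Unlike the latter, it must apply to every orbit.

Let $(x,s)$ be coordinates on $\R^2$, with basis $e_1,e_2$, and let $B(r)$ be the closed disk of radius $r$ about $0$.

\begin{lemma}\label{back}
Let $M\geq10$. For $j\leq-1$ let $F_j\colon B(1/M)\to\R^2$ be $C^2$ maps with
\[
F_j(0)=0,\qquad \|DF_j\|\leq M,\qquad\|D^2F_j\|\leq M,\qquad |DF_j(0)e_2|\leq M^{-40}.
\]
Let $W_j$ be an arc in the strip $|s|\leq M^{-40}$ joining the lines $x=\pm M^{-30}$. For $m\leq|j|$ write $F_j^m=F_{j+m-1}\circ\dots\circ F_j$. Then one of the following holds.
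\begin{enumerate}[(a)]
\item There are indices $j$ and points $w\in W_j$ for which $F_j^{|j|}(w)$ is defined and arbitrarily close to $0$.
\item There are $r,C>0$ and $\lambda<1$ such that every $F_j^m$ is defined on $B(r)$ and has Lipschitz constant at most $C\lambda^m$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell(j)$ be the least $m\in[1,|j|]$ with $\|DF_j^m(0)\|<M^{-m}$. If there is none, put $\ell(j)=|j|$.

\begin{claim}\label{c1}
If $\ell(i)\leq L$ for all $i\geq j$, then each $F_j^m$ is defined on $B(M^{-4L})$ and has Lipschitz constant at most $2^{1-m/L}M^L$ there.
\end{claim}

A composition of $l$ consecutive maps is defined on $B(M^{-l})$, where its first and second derivatives are bounded by $M^l$ and $M^{3l}$. Cut the times from $j$ on into consecutive blocks, the block starting at $i$ having length $\ell(i)$. A block of length $l$ ending before time $0$ has derivative of norm less than $M^{-l}$ at $0$, hence at most $2M^{-l}\leq\frac12$ on $B(M^{-4L})$. The map $F_j^m$ consists of at least $m/L-1$ such blocks, followed by at most $L$ maps. This proves the claim.

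\begin{claim}\label{c2}
For every $j$ there is $w\in W_j$ with $|F_j^{\ell(j)}(w)|\leq M^{-9\ell(j)}$.
\end{claim}

Put $\ell=\ell(j)$ and $J_m=DF_j^m(0)$. Then $\|J_m\|\geq M^{-m}$ for $0\leq m<\ell$, and $|\det DF_i(0)|\leq M^{-39}$ for all $i$. Let $s_0=e_2$, and for $1\leq m<\ell$ let $s_m$ be a unit vector most contracted by $J_m$, so that $|J_ms_m|\leq M^{-38m}$. For $m+1<\ell$,
\[
M^{-m-1}|\sin\angle(s_m,s_{m+1})|\leq|J_{m+1}s_m|\leq
\begin{cases}M^{-40},&m=0,\\ M^{1-38m},&m\geq1.\end{cases}
\]
Summing the angles, the line of $s_m$ is within $\pi/6$ of that of $e_2$. Therefore $A_m:=|J_me_1|$ satisfies $\frac12M^{-m}\leq A_m\leq M^m$ for $0\leq m<\ell$.

At time $j+m$ use orthonormal coordinates $(\xi,\eta)$ whose first axis is directed by $J_me_1$. For $m+1<\ell$ we have
\[
F_{j+m}(\xi,\eta)=(a_m\xi+c_m\eta,\ d_m\eta)+R(\xi,\eta),\qquad |R|\leq\tfrac M2(\xi^2+\eta^2),
\]
where $a_m=A_{m+1}/A_m$, $|c_m|\leq M$ and $|d_m|\leq M^{-39}/a_m$. Consider the boxes $Q_m=\{|\xi|\leq X_m,\ |\eta|\leq Y_m\}$, with
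\[
X_m=A_mM^{-10m-30}\leq M^{-9m-30},\qquad Y_m=A_m^{-1}M^{-14m-40}\leq M^{-13m-39}.
\]
On $Q_m$ we have $|R|\leq M^{-18m-59}$. Since $Y_{m+1}\geq M^{-15m-55}$ and $a_mX_m\geq\frac12M^{-11m-31}$, we obtain
\[
|d_m|Y_m+|R|\leq(M^{-25}+M^{-4})Y_{m+1}\leq Y_{m+1},\qquad
a_mX_m-MY_m-|R|\geq\tfrac12a_mX_m\geq X_{m+1}.
\]
So if an arc in $Q_m$ joins the sides $\xi=\pm X_m$, its image contains an arc in $Q_{m+1}$ joining the sides $\xi=\pm X_{m+1}$. The arc $W_j$ contains such an arc in $Q_0$. By induction, some $w\in W_j$ has $F_j^{\ell-1}(w)\in Q_{\ell-1}$. Then $|F_j^\ell(w)|\leq2M\cdot M^{-9(\ell-1)-30}\leq M^{-9\ell}$, which proves the claim.

If $\ell$ is bounded, Claim~\ref{c1} gives (b). Otherwise there are $j$ with $L=\ell(j)$ arbitrarily large and $\ell(i)\leq L$ for all $i\geq j$. Take $w$ from Claim~\ref{c2}, and apply Claim~\ref{c1} from time $j+L$ on. This gives $|F_j^{|j|}(w)|\leq2M^{-8L}$, so (a) holds.
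\end{proof}

\section{An Analytic Family near the Identity}\label{family}

In this section we prove Theorem~\ref{main}. We split the separatrices of an attracting polycycle, a classical source of chaotic attractors (see \cite{GSV}). A polycycle always has faces of both orientations. To reach every $\sigma$, we start with $n+1$ faces and remove the repeller from one of them. Conjugating by a reflection if necessary, we assume $\sigma_1=-1$.

\medskip\noindent\textbf{Step 1. The graph and the flow.}\medskip

Draw an oriented circle in $\Sp$, and call its left and right sides faces $0$ and $1$. At $n-1$ distinct points attach small loops bounding new faces $2,\dots,n$. The $i$-th loop lies in face $0$ if $\sigma_i=-1$, and in face $1$ otherwise. Orient the loops so that face $0$ is on the left of all its edges and face $1$ is on the right of all its edges. Then face $i\geq1$ is on the left of its edges exactly when $\sigma_i=1$. The graph is strongly connected, and incoming and outgoing edges alternate at each vertex. Let $k_i$ be the number of edges of face $i$, and fix an edge $e_*$ of the original circle.

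Put $\delta=400$. Replace each vertex by a square $[-1,1]^2$ with the vector field $x\partial_x-\delta s\partial_s$. Replace each edge $e$ by a rectangle $E_e=[0,1]\times[-1,1]$ with coordinates $(\theta,y)$ and the field $\partial_\theta$, where $y>0$ is the left side. Glue the side $\theta=0$ to the appropriate side $x=\pm1$ of a square by $|s|=|y|$, and the side $\theta=1$ to the appropriate side $s=\pm1$ by $|x|=|y|$, respecting orientations. The flow defines a smooth structure across the gluings. We obtain a surface bounded by $n+1$ periodic orbits, formed by the lines $|y|=1$. Embed it in $\Sp$ as a neighbourhood of the graph, and let $D_i$ be the closed complementary disk in face $i$.

In a rectangle of face $i$, the \emph{height} of a point is $y$ or $-y$, with the sign for which $\partial D_i$ has height $1$. We have the following rule.
\begin{equation}\label{square}
\parbox{0.85\textwidth}{An orbit leaving a rectangle of face $i$ at height $h\in(0,1]$ enters the next rectangle of that face after time $\log(1/h)$, at height $h^\delta$.}
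\end{equation}
In particular each $\partial D_i$ is a hyperbolic repelling orbit. Extend the field to a smooth field $X$ on $\Sp$ such that all orbits in $\inte D_0$ converge to a hyperbolic sink $q$. For $i\geq1$ choose an open disk $\Delta_i\supset D_i$, bounded by a closed transversal close to $\partial D_i$ that meets the rectangles only at heights above $0.9$. Set $P=\Sp\setminus\bigcup_{i\geq1}\Delta_i$.

We only consider diffeomorphisms $g$ with $\overline{\Delta_i}\subset g(\Delta_i)$ for all $i\geq1$. For these, $K_g=\bigcap_{m\geq0}g^m(P)$ is a non-degenerate continuum and an attractor. Its complement consists of the $n$ disjoint invariant disks $U_i=\bigcup_{m\geq0}g^m(\Delta_i)$.

\medskip\noindent\textbf{Step 2. The choice of the perturbations.}\medskip

Let $\e\in(0,\e_0]$, where $\e_0\leq10^{-3}$ is small, and put $b=e^{-1/\e}$. All choices below are made smoothly in $\e$.

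We first remove the repeller from face $0$. The return map of that face is $h\mapsto h^p$, with $p=\delta^{k_0}$. Let $\zeta$ be a smooth monotone function, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$, and set
\[
H(h)=b+\int_0^h\Big[\big(1-\zeta(t/b)\big)pt^{p-1}+\zeta(t/b)\big(1-\tfrac b2\big)\Big]dt,\qquad 0\leq h\leq1 .
\]
Then $H(h)=b+h^p$ near $0$, and
\begin{equation}\label{H}
h<H(h)<h+b,\qquad 0<H'(h)\leq1-\tfrac b2\qquad(0<h\leq1).
\end{equation}
Extend $E_{e_*}$ into $D_0$ to a flow box $[0,1]\times[-1,1+r]$, with $r>0$ fixed. Choose a diffeomorphism $V\geq\id$ of $[-1,1+r]$, supported in $[-0.7,1+r/2]$, with
\[
V(y)=y+b\ \text{ on }[-\tfrac12,0],\qquad V(y)=H(y^{1/p})\ \text{ on }[0,1].
\]
Using the linear isotopy from $\id$ to $V$, choose $Y\geq0$, supported in $[0.2,0.3]\times[-0.7,1+r/2]$, such that $\partial_\theta+Y\partial_y$ has holonomy $V$ across the box.

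The function $Y$ is large, so we slow the flow down, in the spirit of \cite{BGH}. Fix a bump function $\psi$ supported in $(0.1,0.4)\times(-0.8,1+r)$, equal to $1$ on $[0.2,0.3]\times[-0.7,1+r/2]$, and independent of $y$ for $-0.7\leq y\leq1$. Choose $\eta=\eta(\e)\in(0,1)$ so small that $\eta Y\to0$ in $C^\infty$ as $\e\to0$. The fields
\[
X_\e=(1-\psi+\eta\psi)X+\eta Y\partial_y
\]
are bounded in $C^\infty$ as $\e\to0$, and have holonomy $V$ across the box. Let $\varphi_t$ be the flow of $X_\e$. Orbits entering $E_{e_*}$ with $-\frac12\leq y\leq0$ cross it in a time $t_{e_*}\geq1$ independent of $y$. Put $t_e=1$ for the other edges.

The return map of face $0$, taken at the exit of $E_{e_*}$, is now $H$ on $(0,1]$. Inside $D_0$, successive passages through the box were already at increasing values of $y$, and $V\geq\id$. Consequently,
\begin{equation}\label{sink}
\text{every orbit of $X_\e$ that leaves $E_{e_*}$ with $y>0$, or meets $D_0$, converges to $q$.}
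\end{equation}

We now add kicks in the strips $\theta\in I=[\frac12,\frac12+\e)$. Fix smooth functions $\beta_+,\beta_-,\beta_0$ with values in $[-1,1]$ and disjoint supports in $(0,\frac12)$. We require that $\beta_\pm$ be translates of one non-negative bump function with maximum $1$ and no critical value in $(0,1)$, and that $\beta_0$ have a simple zero. We regard them as functions of $\theta$ by evaluating at $(\theta-\frac12)/\e$. Fix a bump function $\chi$ supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$.

Let $\kappa_*$ be the time-one map, in $E_{e_*}$, of the Hamiltonian $b\chi(y)\int_0^\theta(\beta_+-\beta_-)$. It preserves $d\theta\wedge dy$, is supported in $I\times(-\frac12,\frac12)$, and changes $y$ by at most $b$. For $|y|\leq\frac15$ it is $(\theta,y)\mapsto(\theta,y+b\beta_+-b\beta_-)$.

For $a=(a_1,\dots,a_n)\in[0,b]^n$ put $a_0=a_1$. On each rectangle $E_e$, with left face $L$ and right face $R$, set
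\[
\kappa_a(\theta,y)=\big(\theta,\ y+\chi(y)u_e(\theta)\big),\qquad u_e=a_L\beta_+-a_R\beta_-+a_La_R\beta_0 .
\]
Extend both kicks by the identity, and define
\[
f_{\e,a}=\varphi_\e\circ\kappa_a\circ\kappa_* .
\]
Since $b\e^{-k}\to0$ for every $k$, we have $f_{\e,a}\to\id$ in $C^\infty$ as $\e\to0$, uniformly in $a$. The vertices are saddles of $f_{\e,a}$.

An orbit of $f_{\e,a}$ follows the flow, except for one kick in each rectangle that it crosses. Call the value $\theta\in I$ at that moment its \emph{phase}. The formulas give the following rule for $i\geq1$; on $E_{e_*}$ note that $b+b\beta_+-b\beta_-\geq0$, with equality where $\beta_-=1$.
\begin{equation}\label{pass}
\parbox{0.85\textwidth}{An orbit entering a rectangle of face $i$ at height $h\leq\frac1{10}$ leaves it at height at most $\max(h,0)+a_i$. If $h\geq0$ and $\beta_{\sigma_i}=1$ at its phase, it leaves at height $h+a_i$.}
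\end{equation}

\begin{lemma}\label{height}
Let $i\geq1$, and let $\bar h\geq0$ be the greatest height at which orbits in the attractor of $f_{\e,a}$ enter rectangles of face $i$. If $a_i=0$, then $\bar h=0$. If $a_i>0$, then $\bar h<(a_i+a_i^2)^\delta<a_i^2$.
\end{lemma}

\begin{proof}
We have $\bar h<1$. Suppose $\bar h>0$. By \eqref{square}, an orbit in the attractor leaves a rectangle at height $\bar h^{1/\delta}>\bar h$, having entered it at height at most $\bar h$. Heights of at least $0.8$ do not change within a rectangle, so $\bar h\leq0.8^\delta<\frac1{10}$. Now \eqref{pass} gives $\bar h\leq(\bar h+a_i)^\delta\leq(\bar h+a_i)/2$. So $\bar h\leq a_i$. It follows that $a_i>0$ and $\bar h\leq(2a_i)^\delta<a_i^2$, and one more substitution gives the bound.
\end{proof}

Points that enter a rectangle of face $i$ above height $\bar h$ therefore belong to $U_i$.

\medskip\noindent\textbf{Step 3. The attractor and the unstable manifolds.}\medskip

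In this step fix $\e$, write $f_0=f_{\e,0}$, and let $K_0$ be its attractor.

\begin{lemma}\label{area}
For every $g$ sufficiently $C^1$-close to $f_0$, the set $K_g$ has zero area.
\end{lemma}

\begin{proof}
We show that $\log|\det Df_0|$ has negative integral for every ergodic measure on $K_0$. This is clear for the Dirac measures at the saddles and at $q$. Take a typical, hence recurrent, point of any other ergodic measure. By Lemma~\ref{height} its orbit never leaves a rectangle on the side of a face $i\geq1$. It never leaves one with $y=0$, as it would then converge to a saddle. By \eqref{sink} it avoids $D_0$. So it goes around face $0$ forever.

At every turn it meets $\Sigma=I\times(0,\frac12)\subset E_{e_*}$. Indeed, after passing above $\Sigma$ once it would never be kicked again, by \eqref{H}, and would converge to $q$. The return map to $\Sigma$ is $\kappa_*$ followed by a map that is locally of the form $(\theta,h)\mapsto(\theta+S(h),H(h))$. Its Jacobian is at most $1-b/2$. The returns have positive frequency, so the integral is negative.

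It follows that $|\det Df_0^N|<1$ on $K_0$ for some $N$, since otherwise a limit of empirical measures would have non-negative integral. By semicontinuity, $|\det Dg^N|<1$ on $K_g$ for $g$ near $f_0$. As $g^N(K_g)=K_g$, its area is zero.
\end{proof}

Let $g$ be near $f_0$, and consider the continuations of the saddles. For an edge $e$ from $v$ to $v'$, let $W^u_e$ be the arc of $W^u(v)$ that runs from $v$ along $e$ to the line $\theta=0.7$. Let $W^s_e$ be the arc of $W^s(v')$ that runs from the line $\theta=0.6$ in $E_e$ to $v'$. Consider the open condition
\begin{itemize}
\item[(T)] for every $e$, the arcs $W^u_e$ and $W^s_e$ cross transversally at a point of $E_e$ with $0.6<\theta<0.7$.
\end{itemize}

The next statement is the main point of the proof. Conclusions of this kind are known for H\'enon-like maps in special parameter regions; see \cite{BC,Ku}. The argument with the region $R$ below comes from that theory and from the basin cells of \cite{NY}.

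\begin{proposition}\label{closure}
There is a $C^2$-open neighbourhood $\mathcal N_\e$ of $f_0$ such that, for every $g\in\mathcal N_\e$ satisfying {\rm(T)}, the attractor $K_g$ has zero area and is the closure of $\bigcup_vW^u(v)$.
\end{proposition}

\begin{proof}
Let $Q$ be the union of $\inte D_0$ and the sets $\{0.8<\theta<0.9,\ y>0\}$ in the rectangles of face $0$. It is open and connected. Let $\Lambda$ be the maximal $f_0$-invariant subset of $K_0\setminus Q$. By Lemma~\ref{height} and the definition of $Q$, an orbit in $\Lambda$ can leave a rectangle only with $y=0$, and then it converges to a saddle. So $\Lambda$ consists of the saddles and of orbits that leave a square along the $x$-axis, cross one rectangle $E_e$ in time $t_e$, and enter a square along the $s$-axis.

\smallskip\noindent\emph{Estimates near $\Lambda$.}
Let $T>t_{e_*}+1$ be large and put $M=e^{9T}$. Let $Z$ be the union of the sets $\{|x|\leq e^{-T},\ |s|\leq e^{-\delta T}\}$ in the squares. Call an integer $m$ \emph{admissible} if $T\leq m\e\leq4T$. An orbit in $\Lambda$ is outside $\inte Z$ during at most one interval of flow time, of length at most $2T+t_{e_*}$. So every $z\in\Lambda$ has an admissible $m$ with $f_0^{-m}(z)\in\inte Z$.

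Suppose that $z\in\Lambda\cap Z$ and $f_0^m(z)\in Z$, with $m$ admissible. Put $L_t(x,s)=(e^tx,e^{-\delta t}s)$. In the coordinates of the squares, $f_0^m$ is near $z$ either $L_{m\e}$ or $L_{t_2}\circ G\circ L_{t_1}$. Here $t_1\geq T-1$, $t_2\geq0$ and $t_1+t_2\leq4T$. The map $G$ is an iterate of $f_0$, of order bounded independently of $T$, carrying the orbit from $|x|\approx\frac12$ to $|s|\approx\frac12$. For large $T$ this formula holds on the disk of radius $2/M$ about $z$, since the successive images of that disk have diameter $O(e^{-5T})$. On this disk,
\[
\|Df_0^m\|,\ \|D^2f_0^m\|\leq C_1e^{8T},\qquad|\partial_sf_0^m|\leq C_1e^{(4-\delta)T},
\]
with $C_1\geq1$ independent of $T$. Since $M^{-40}=e^{-360T}$ and $\delta=400$, we can fix $T$ so that these bounds are less than $M/2$ and $M^{-40}/2$, respectively.

By compactness there is a neighbourhood $O$ of $\Lambda$ such that every $g$ sufficiently $C^2$-close to $f_0$ has the following properties.
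\begin{enumerate}
\item Every $z\in O$ has an admissible $m$ with $g^{-m}(z)\in Z$.
\item If $z\in O\cap Z$ and $g^m(z)\in Z$ with $m$ admissible, then $w\mapsto g^m(z+w)-g^m(z)$ satisfies the hypotheses on $F_j$ in Lemma~\ref{back}.
\item For $z\in Z$, the local unstable manifold in the square of $z$, translated by $-z$, contains an arc satisfying the hypothesis on $W_j$.
\end{enumerate}

\smallskip\noindent\emph{The region $R$.}
Suppose that $g$ satisfies (T). Form a closed curve $\gamma$ by going around face $0$, following on each edge $W^u_e$ up to the crossing point and then $W^s_e$. Let $R$ be the component of $\Sp\setminus\gamma$ containing $D_0$. The curve $\gamma$ is freely homotopic to $\partial D_0$ in the complement of $\{q\}\cup\bigcup_i\Delta_i$. So it separates $D_0$ from each $\Delta_i$, and $R\subset P$.

For $f_0$ the arcs $W^u_e,W^s_e$ miss $Q$. Hence any compact subset of $Q$ lies in $R$ once $g$ is close enough to $f_0$. We can therefore choose $\mathcal N_\e$ so that (1)--(3) and Lemma~\ref{area} hold in it, and so that the maximal $g$-invariant subset of $K_g\setminus R$ lies in $\inte O$ whenever (T) holds.

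\smallskip\noindent\emph{Conclusion.}
Let $W$ be the closure of $\bigcup_vW^u(v)$. It is an invariant subset of $K_g$. Suppose that $z\in K_g\setminus W$, and let $B$ be a disk about $z$ whose closure misses $W$. The forward images of the arcs $W^s_e$ shrink to the saddles, so $g^{-k}(B)\cap\gamma=\emptyset$ for large $k$. If $g^{-k}(z)\in R$ for such a $k$, then $g^{-k}(B)\subset R\subset P$. If this happened for infinitely many $k$, we would have $B\subset K_g$, contrary to Lemma~\ref{area}.

So the backward orbit of $z$ eventually avoids $R$, and hence eventually stays in $O$. By (1) it contains points $z_0,z_{-1},z_{-2},\dots$ of $O\cap Z$ with $g^{m_j}(z_j)=z_{j+1}$ and $m_j$ admissible. By (2) and (3), Lemma~\ref{back} applies. Alternative (a) would give $z_0\in W$, so (b) holds.

Let $w$ be a limit point of $(z_j)$, and take two terms very close to $w$ and far apart in time. The corresponding iterate of $g$ maps the disk of radius $r/2$ about $w$ into itself as a contraction, with $r$ as in (b). So this disk is uniformly attracted to a periodic sink. It contains arbitrarily remote backward iterates of $z$, so $z$ lies on the orbit of that sink.

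Thus $K_g\setminus W$ consists of periodic sinks and is countable. It is also open in the non-degenerate continuum $K_g$, so it is empty.
\end{proof}

\medskip\noindent\textbf{Step 4. The Wada property and the rotation numbers.}\medskip

Let $\mathcal W$ be the set of $g\in\bigcup_\e\mathcal N_\e$ satisfying (T) and
\begin{itemize}
\item[(L)] every $U_i$ meets the stable manifold of one of the saddles.
\end{itemize}
Condition (L) says that some $g^m(\Delta_i)$ meets a compact arc of a stable manifold. So $\mathcal W$ is $C^2$-open.

\begin{lemma}\label{W}
The set $\mathcal W$ has the properties stated in Theorem~\ref{main}(vi).
\end{lemma}

\begin{proof}
If the open invariant set $U_i$ meets $W^s(v)$, it contains an arc transverse to $W^s(v)$. By the $\lambda$-lemma, $W^u(v)\subset\overline{U_i}$, and by (T), $U_i$ meets $W^s(v')$ for each edge from $v$ to $v'$. The graph is strongly connected, so $\overline{U_i}$ contains all the unstable manifolds. By Proposition~\ref{closure}, $\partial U_i=K_g$ for every $i$.

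The attractor is upper semicontinuous in $g$. It is also lower semicontinuous, since compact arcs of unstable manifolds are dense in it. Lemma~\ref{cont} gives the continuity of the rotation numbers. Finally, (T) and the $\lambda$-lemma give a transverse homoclinic point, and hence a horseshoe in $K_g$.
\end{proof}

\begin{lemma}\label{TL}
For $a\in(0,b]^n$, the map $f=f_{\e,a}$ satisfies {\rm(T)} and {\rm(L)}.
\end{lemma}

\begin{proof}
In $E_e$ the arc $W^s_e$ lies on $y=0$. Beyond the kick, $W^u_e$ is the graph of an $\e$-periodic function. On $I$ this function is $u_e$ if $e\neq e_*$, and it has a simple zero in the support of $\beta_0$. For $e=e_*$ it is $b+b\beta_+-b\beta_-+u_e$, with simple zeros where $\beta_-=b/(b+a_1)$. This proves (T).

Phases in $J=[\frac12+\frac\e2,\frac12+\e)$ are not kicked. A point entering $E_{e_*}$ with $y=-b$ and phase in $J$ leaves with $y=0$, so it lies on a stable manifold. It lies in $U_1$ because $b>a_1^2$. This is (L) for $i=1$.

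For $i\geq2$ the face has a single rectangle. Call an arc in it \emph{sloped} if its height $h$ satisfies $\log h=(\delta-1)\theta+\text{const}$. By \eqref{square}, the flow for time $t$ around the loop is $(\theta,h)\mapsto(\theta+t-1+\log h,\ h^\delta)$. It maps sloped arcs to sloped arcs and multiplies their $\theta$-length by $\delta$. Start with a sloped arc over $I$ whose heights lie in $[\frac1{30},\frac1{10}]$. It is contained in $U_i$ by Lemma~\ref{height}. Its part over $J$ is not kicked, and $\delta\e/2>2\e$. So an iterate of a subarc of this part is again a sloped arc over $I$, with heights raised to the power $\delta$.

Repeating this, we find an arc over $I$ in $U_i$ with positive heights less than $\min_ja_j$. After the kick its height is positive near the ends, and negative where $\beta_{-\sigma_i}=1$. So its image meets the stable manifold $y=0$.
\end{proof}

\begin{lemma}\label{rot}
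Let $a\in(0,b]^n$ and $f=f_{\e,a}$. Let $\tau_i$ be the sum of $t_e$ over the edges of face $i\geq1$. Then $\rho_i=\rho(f,U_i)$ is nonzero and
\[
\Big|\frac{\sigma_i}{\rho_i}-\frac{\tau_i+k_i\log(1/a_i)}{\e}\Big|\leq3k_i .
\]
\end{lemma}

\begin{proof}
Write $k=k_i$, and choose $j\geq1$ with $j\neq i$. The annulus $\Sp\setminus(\inte D_i\cup\inte D_j)$ is preserved by the flow and the kicks. Lift $f$ to its universal cover by following the natural isotopy from the identity. The rectangles of face $i$ lift to a chain $E_l$, $l\in\Z$, with crossing times $t_l$, and the deck transformation shifts $l$ by $k$.

The annulus $U_i\setminus\inte D_i$, together with its prime ends, lifts to a strip. Orient its line of prime ends like the flow on $\partial D_i$, and let the deck transformation act on it by $+1$. The induced map $G$ of this line has translation number $\sigma_i\rho_i$ modulo $1$.

For $0\leq\theta\leq0.1$, let $R_l(\theta)$ be the vertical segment in $E_l$ from height $1$ down to the first point of the lifted attractor. That point has height in $[0,\bar h]$, because $(\theta,0)$ is on an unstable manifold. The segment determines a prime end $\xi_l(\theta)$. These segments are disjoint crosscuts of the strip, so the prime ends are weakly ordered like their initial points. Moreover,
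\[
\xi_{l+k}(\theta)=\xi_l(\theta)+1,\qquad G(\xi_l(\theta))=\xi_l(\theta+\e)\quad(\theta\leq0.1-\e).
\]

Choose $\theta_l\in[4\e,5\e)$, $k$-periodic in $l$, so that points of $E_l$ at $\theta_l$ with height in $[0,\frac1{10}]$ have a phase where $\beta_{\sigma_i}=1$. Let $m_l$ be the integer with
\begin{equation}\label{ml}
\theta_{l+1}-3\e\leq\theta_l+m_l\e-t_l+\log a_i<\theta_{l+1}-2\e .
\end{equation}
Consider the part of $R_l(\theta_l)$ of height $h\leq a_i^2$. By \eqref{pass} and \eqref{square}, its $m_l$-th iterate is the arc in $E_{l+1}$ given by
\[
h\mapsto\big(\theta_l+m_l\e-t_l+\log(a_i+h),\ (a_i+h)^\delta\big).
\]
Since $0\leq\log(1+h/a_i)\leq a_i\leq\e$, this arc lies over $[\theta_{l+1}-3\e,\theta_{l+1}-\e]$. Its upper end is above $\bar h$, by Lemma~\ref{height}. Prolonging it vertically to height $1$, we obtain a crosscut of the strip that ends at $G^{m_l}(\xi_l(\theta_l))$. This crosscut starts between $R_{l+1}(\theta_{l+1}-4\e)$ and $R_{l+1}(\theta_{l+1})$ and is disjoint from both. Hence
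\[
G^{m_l}(\xi_l(\theta_l))\leq\xi_{l+1}(\theta_{l+1})\leq G^{m_l+4}(\xi_l(\theta_l)).
\]
Put $m=m_0+\dots+m_{k-1}$ and $\xi=\xi_0(\theta_0)$. Then $G^m(\xi)\leq\xi+1\leq G^{m+4k}(\xi)$. So the translation number of $G$ lies in $[1/(m+4k),1/m]$. Summing \eqref{ml} gives
\[
-3k\leq m-\frac{\tau_i+k\log(1/a_i)}{\e}\leq-2k,
\]
and the lemma follows.
\end{proof}

\medskip\noindent\textbf{Step 5. The analytic family.}

\begin{proof}[Proof of Theorem~\ref{main}]
The map $(\e,a)\mapsto f_{\e,a}$ is continuous in the $C^2$ topology, and $\bigcup_\e\mathcal N_\e$ is open. By Lemma~\ref{TL}, there is a continuous function $a_*(\e)\in(0,b]$ such that $f_{\e,a}\in\mathcal W$ for all $a\in(0,a_*(\e)]^n$. Choose $c>0$ and an increasing diffeomorphism $\nu\colon(0,\e_0]\to(0,nc]$ with
\[
\nu(\e)\leq\min_{1\leq i\leq n}\frac{\e}{\tau_i(\e)+k_i\log(1/a_*(\e))}.
\]
Such a $\nu$ exists because the right side is positive and continuous. For $\alpha\in(0,c)^n$ define $\e$ and $a$ by
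\[
\nu(\e)=\alpha_1+\dots+\alpha_n,\qquad\frac{\tau_i(\e)+k_i\log(1/a_i)}{\e}=\frac1{\alpha_i}.
\]
Then $a_i\leq a_*(\e)$. We obtain a smooth family $f_\alpha\in\mathcal W$ which tends to the identity in $C^\infty$ as $\alpha\to0$. By Lemma~\ref{rot}, it satisfies $|\sigma_i/\rho_i-1/\alpha_i|\leq3k_i$.

Apply Whitney's theorem to $(\alpha,z)\mapsto f_\alpha(z/|z|)$ on $(0,c)^n\times(\R^3\setminus\{0\})$. Restrict the result to $z\in\Sp$ and project it radially to $\Sp$. This gives a real-analytic family $\Phi_\alpha$. The set $\mathcal W$ is open and the rotation numbers are continuous on it. So a fine enough approximation ensures that $\Phi_\alpha\in\mathcal W$, that each $1/\rho_i$ changes by at most $1$, and that $\Phi_\alpha-f_\alpha\to0$ in $C^\infty$ as $\alpha\to0$.

This gives (iii), and the inequality in (ii) with $C=1+3\max_ik_i$. Lemma~\ref{W} gives (i), (vi), the continuity in (ii) and the positivity in (iv). The limit in (iv) follows from (iii), and (v) follows from Lemma~\ref{line}.

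It remains to show that all small vectors occur. In the coordinates $\lambda_i=1/\alpha_i$, the map $\Psi(\lambda)=(\sigma_i/\rho_i)_i$ is continuous and moves each coordinate by at most $C$. Let $\mu\in\R^n$ satisfy $\mu_i>C+1/c$ for all $i$. Then $\lambda\mapsto\lambda-\Psi(\lambda)+\mu$ maps the cube $\prod_i[\mu_i-C,\mu_i+C]$ into itself. At a Brouwer fixed point, $\Psi(\lambda)=\mu$. So we can take $c'=(C+1/c)^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{all}]
Represent the given vector by $\varrho\in(0,1]^n$, and take an integer $m>1/c'$, with $\sigma=(1,\dots,1)$. Some $\Phi_\alpha$ has rotation numbers $\varrho_i/m$. Then $\Phi_\alpha^m$ has the same attractor and lakes, and rotation numbers $\varrho_i$. The second statement follows from (ii) and (iii), applied to all $2^n$ choices of $\sigma$.
\end{proof}

\section{Locking at Rational Rotation Numbers}\label{lock}

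For circle homeomorphisms it is classical that a rational value can be crossed without locking only at a periodic map. The next lemma excludes such maps for Wada continua.

\begin{lemma}\label{periodic}
Let $f$ be an orientation-preserving homeomorphism with an invariant Lakes of Wada continuum $K$, and let $U_1,U_2,U_3$ be distinct invariant lakes. If the induced map on the prime ends of $U_1$ has finite order, then $\rho(f,U_1)=0$.
\end{lemma}

\begin{proof}
Let $q$ be the order. Then $f^q$ fixes all points accessible from $U_1$, so it is the identity on $K=\partial U_1$. After changing $f$ on compact subsets of the lakes, we may assume that it fixes points $p_i\in U_i$ for $i=1,2,3$. Lift $f$ to the universal cover of $\Sp\setminus\{p_1,p_2\}$, choosing the lift $\widetilde f$ that fixes the lifts of $p_3$. Let $T$ generate the deck group. Since $K$ is connected, $\widetilde f^q=T^m$ on the preimage of $K$, for some $m\in\Z$.

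Take an arc $\lambda$ in $U_3$ from $p_3$ landing at a point $z\in K$. The loop formed by $\lambda$ and $f^q(\lambda)$ winds $\pm m$ times around the annulus. It misses the set $U_1\cup U_2\cup(K\setminus\{z\})$, which is connected and contains $p_1$ and $p_2$. Hence $m=0$.

The map $G$ induced by $\widetilde f$ on the lifted prime ends of $U_1$ satisfies $G^q=\id+k$ for some $k\in\Z$. Let $\widetilde w$ be the landing point of an accessible lifted prime end. Then $T^{\pm k}(\widetilde w)=\widetilde f^q(\widetilde w)=\widetilde w$. So $k=0$, and $G$ has translation number $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{locking}]
Suppose that $\widetilde\rho(0)<p/q<\widetilde\rho(1)$ with $p/q\notin\Z$; the other order is symmetric. Let $G_t$ be the lift of the prime ends map of $U_t$ with translation number $\widetilde\rho(t)$. By Lemma~\ref{cont}, the sets
\[
T_+=\{t:G_t^q\geq\id+p\},\qquad T_-=\{t:G_t^q\leq\id+p\}
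\]
are closed. They contain $1$ and $0$, respectively, and they are disjoint by Lemma~\ref{periodic}. So they do not cover $[0,1]$. On the non-empty open complement of their union, $G_t^q-\id-p$ takes both signs and therefore has a zero. There $\widetilde\rho(t)=p/q$.
\end{proof}

\end{document}
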